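# Stopping Rules based on Algorithmic Complexity: The Exact Gap in the Coding Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stopping rule reads a sequence and halts at some point without looking ahead. The cost of halting at $x$ can be measured by the length $Ks(x)$ of the shortest program that does so, or by $KS(x)=-\log S(x)$, where $S(x)$ is the total probability of all such programs. For ordinary prefix complexity the two approaches agree within a constant. We determine how far they differ for stopping rules. The largest value of $Ks-KS$ on strings of length at most $n$ is $\log\log n+O(1)$. Moreover, a computable nondecreasing function $f$ of the complexity bounds the difference within a constant if and only if $\sum_k2^{-f(k)}<\infty$.

## 1 Introduction

Suppose we watch a sequence $x_1,x_2,\dots$ and have to say "now" at the right moment, for instance to raise an alarm. The moment may be late and still easy to describe, since the description can refer to the data seen so far. Vovk and Pavlovic [VP17] turned this into a complexity measure, now called stopping time complexity. It has a plain version, a prefix version $Ks$, and an a priori probability $S=2^{-KS}$. Related complexities with a growing condition occur in the prediction bounds of [CHS07].

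The basic question about such a pair is whether the shortest program accounts for most of the probability. For halting programs it does, by Levin's coding theorem [LV08]. For monotone machines it does not [Gác83, Day11].

For stopping rules, the plain version is well understood. It has an exact counting characterization [VP17, APS18], and Andreev, Posobin and Shen [APS18] give several further equivalent definitions. They explicitly postpone the prefix version. Counting yields
$$0\le Ks(x)-KS(x)\le\log\log n+O(\log\log\log n)$$
for strings of length at most $n$. We recall, without being able to give a reference, an announcement by M. Andreev that the difference is unbounded, and we claim no priority for that qualitative statement. We know of no published lower bound on its growth.

**Aim and conclusion.** We determine the size of the difference, both as a function of the length and as a function of the complexity. In the length it is $\log\log n$ within an additive constant. This needs a lower bound and also an improvement of the counting bound. In the complexity, the counting bound turns out to be optimal.

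The starting point is Hutter's comparison of the universal mixture with its dominant term [Hut06]. He obtains separations from the fact that a single program contributes a power of two, while a mixture has no such restriction. He also distinguishes behavior on the observed sequence from behavior off it. Both ideas have geometric analogues here. A single program occupies an *aligned dyadic interval*, whereas a mixture can use scattered pieces. Strings off the sequence use none of the stopping probability on it, yet they can force the intervals on the sequence to be scattered.

Several ingredients are borrowed. Games for such separations go back to Gács [Gác83]. Blocking large intervals by small ones is the mechanism of his proof, of Day's [Day11], and of Robson's bound for storage allocation [Rob74]. First fit on trees is from [VP17, APS18]. The new steps are the composition of strategies (Theorem 5) and the allocation by lanes (Lemma 10).

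**Contents.** Section 2 gives the definitions and Section 3 the basic properties of $S$. Section 4 develops strategies for an allocation game. Section 5 proves the main results. Section 6 treats individual sequences and variants of the definitions, and Section 7 lists remaining questions.

## 2 Notation and Setup

**Strings and intervals.** Strings are binary, $\ell(x)$ is the length of $x$, and $x\preceq y$ means that $x$ is a prefix of $y$. Two strings are *comparable* if one is a prefix of the other. A *path* is the set of prefixes of a finite or infinite string. The tree $T_h$ consists of the strings of length at most $h$, and its *leaves* are those of length $h$.

A *dyadic interval of scale $k$* has the form $[i2^{-k},(i+1)2^{-k})$ with $i$ an integer. A string $p$ corresponds to the dyadic interval $\Gamma_p\subseteq[0,1)$ of scale $\ell(p)$ with left endpoint $0.p$. We write $|Z|$ for Lebesgue measure and $\#C$ for cardinality.

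**Asymptotic notation.** Logarithms are binary, and $f\le^+g$ means $f\le g+O(1)$. A real function is *enumerable* if it is lower semicomputable. $K$ denotes prefix complexity.

**Stopping modes.** A *stopping mode* is an enumerable set $D$ of pairs $(p,x)$ such that
$$(p,x),(q,y)\in D,\quad x\ne y\text{ comparable}\quad\Longrightarrow\quad\Gamma_p\cap\Gamma_q=\emptyset .$$
Thus a program, even if extended by further bits, stops at most once on any sequence.

Discarding offending pairs gives an effective list $D_0,D_1,\dots$ of all stopping modes. The mode $U=\{(0^i1p,x):(p,x)\in D_i\}$ is universal. We define
$$Ks(x):=\min\{\ell(p):(p,x)\in U\},\qquad S(x):=\Big|\bigcup_{(p,x)\in U}\Gamma_p\Big|,\qquad KS(x):=-\log S(x).$$
So $s:=2^{-Ks}$ is the largest single contribution to $S$. We write $\kappa(x):=\lfloor KS(x)\rfloor+1$ for the least integer $\kappa$ with $S(x)>2^{-\kappa}$.

**Time semimeasures.** A function $\nu\ge0$ on strings is a *time semimeasure* if its sum over every path is at most 1. Incomparable strings do not compete for probability.

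## 3 Properties of the Mixture $S=2^{-KS}$

The facts in this section are known or routine. We prove them to make the paper self-contained.

**Lemma 1 (First fit).** *Requests $(x_r,w_r)$, $r=1,2,\dots$, arrive with positive dyadic rationals $w_r$ that sum to at most 1 on every path. Give request $r$ the leftmost set $I_r\subseteq[0,\infty)$ of measure $w_r$ that avoids all sets given earlier to strings comparable with $x_r$. Then $I_r\subseteq[0,1)$.*

**Proof.** Each $I_r$ is a finite union of dyadic intervals. Let $e=\sup I_r$. We show by induction on $r$ that, for some $y\succeq x_r$, the sets given to prefixes of $y$ cover $[0,e)$. This implies $e\le1$.

By construction, $[0,e)$ is covered by $I_r$ and by earlier sets of strings comparable with $x_r$. If no earlier set of a proper extension of $x_r$ meets $[0,e)$, take $y=x_r$.

Otherwise choose such a set $I_{r'}$ for which $e'=\sup(I_{r'}\cap[0,e))$ is largest. By induction, the sets of the prefixes of some $y\succeq x_{r'}$ cover $[0,e')$. The remainder $[e',e)$ is covered by sets of prefixes of $x_r$. ∎

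**Theorem 2 (Properties of $S$).**

1. *$S$ is an enumerable time semimeasure, and it dominates every enumerable time semimeasure within a constant factor.*
2. $KS(x)\le Ks(x)\le^+K(\ell(x))\le^+2\log(\ell(x)+4)$.
3. *If $f:\mathbb N\to\mathbb N_0$ is computable and $\sum_k2^{-f(k)}<\infty$, then $Ks(x)\le^+KS(x)+f(\kappa(x))$.*

**Proof.** (1) Distinct strings on a path own disjoint subsets of $[0,1)$, so $S$ is a time semimeasure. It is clearly enumerable. Given $\nu$, enumerate it by dyadic increments and apply Lemma 1. Cutting the resulting sets into dyadic intervals gives a stopping mode in which $x$ owns measure $\nu(x)$.

(2) The first inequality is immediate. For the second, pair every $x$ with the prefix codes of $\ell(x)$. This is a stopping mode.

(3) For each $k$, enumerate the strings with $S(x)>2^{-k}$ and apply Lemma 1 with all $w_r=2^{-k}$. Each set is then a single dyadic interval, that is, a $k$-bit program. Put in front of it a prefix code for $k$ of length $f(k)+O(1)$. ∎

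By (1), $S$ agrees within a constant factor with any maximal enumerable time semimeasure.

## 4 General Allocation Strategies

**Definition 3 (Allocation game).** Fix a positive rational *weight* $w(k)$ for each scale $k$. In the game of *height* $h$, Alice repeatedly makes a request $(x,k)$, where $x\in T_h$ has not been requested before. Bob answers with a dyadic interval of scale $k$ in $[0,1)$, disjoint from the intervals given to strings comparable with $x$. He may also fail to answer, which ends the play. A play is *complete* if Alice stops with all her requests answered.

A strategy for Alice has

- *load* $\theta$ if, in every play, the weights of the requests on any path sum to at most $\theta$;
- *yield* $u$ if, in every complete play, the union of Bob's intervals has measure at least $u$.

Height and load are upper bounds, and yield is a lower bound. A strategy with yield greater than 1 has no complete play. Strategies are finite objects, and all constructions below are effective.

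**Embeddings.** An *embedding* is a map $\psi$ between sets of strings with $\psi(x)\preceq\psi(y)\iff x\preceq y$. A strategy can be run on an embedded copy of its tree without changing its load or yield.

The next lemma follows from the tree version of the Sauer–Shelah bound (cf. [BPS09]).

**Lemma 4 (Monochromatic subtrees).** *Color the leaves of $T_H$ with at most $2^\beta$ colors, where $H=3(d+\beta)$. Then some embedding of $T_d$ into $T_H$ maps all leaves to leaves of one color.*

**Proof.** Suppose that no embedding of $T_d$ maps its leaves into a set $\Lambda$ of leaves of $T_H$. We claim $\#\Lambda\le\sum_{i<d}\binom Hi$, for all $H$ and $d$.

This is clear if $d=0$ or $H=0$. Otherwise, neither half of the tree admits $T_d$, and at least one half does not admit $T_{d-1}$. Induction and Pascal's identity give the claim.

For $H=3(d+\beta)$ we have
$$\sum_{i<d}\binom Hi<2^d\sum_i\binom Hi2^{-i}=2^d(3/2)^H\le2^{H-\beta},$$
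since $(4/3)^3>2$. The largest color class has at least $2^{H-\beta}$ leaves. ∎

**Theorem 5 (Composition).** *Let $0\le g\le b$ be integers. Let strategy $A$ use scales in $[g,b]$ and have height $h_A$, load $\theta_A$ and yield $u_A>0$. Let strategy $B$ use scales at most $g$ and have height $h_B$, load $\theta_B$ and yield $u_B$. For rationals $m>0$ and $0<\eta<1$, put*
$$N=\lceil m/u_A\rceil,\qquad R=\lceil m2^g/\eta\rceil,\qquad H=3(2h_A+2+2^b).$$
*Then there is a strategy, using only the scales of $A$ and $B$, with*
$$\begin{aligned}
\text{height}\quad&(N+R)H+1+h_B,\\
\text{load}\quad&\max\{(N+R)\theta_A,\ R\theta_A+\theta_B\},\\
\text{yield}\quad&m+(1-\eta)u_B .
\end{aligned}$$

**Remarks.** When $R$ is much smaller than $N$, the yields add up while the loads essentially do not. The reason is that $A$ is run mostly off the path on which $B$ is later played. Only $R$ runs of $A$ leave requests on that path, and these suffice to keep $B$ away from the space that $A$ has filled densely.

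**Proof.** Call the dyadic intervals of scale $g$ in $[0,1)$ *cells*. For a union $Z$ of dyadic intervals of scale $b$ in $[0,1)$, let $C(Z)$ be the set of cells of which $Z$ occupies more than the fraction $\eta$. There are $2^{2^b}$ possible sets $Z$.

*Claim.* For every $t\ge0$ there is a strategy of height $tH$ and load $t\theta_A$ such that every complete play determines a set $Z$ and a leaf $v$ with the following properties.

- (a) $Z$ is covered by Bob's intervals.
- (b) Every cell in $C(Z)$ contains an interval given to a prefix of $v$.
- (c) The requests on the path to $v$ have total weight at most $\#C(Z)\,\theta_A$, and $\#C(Z)\le R$.
- (d) Either $|Z|\ge m$, or $\#C(Z)+|Z|/u_A\ge t$.

For $t=0$, make no request and take $Z=\emptyset$.

*Step from $t$ to $t+1$.* Run the strategy for $t$ in each of the $2^H$ subtrees rooted at depth $H$, one after another. Color each root by the set $Z$ obtained there. With $d=2h_A+2$, Lemma 4 gives an embedding $\psi$ of $T_d$ into $T_H$ whose leaves all have the same color $Z$.

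If $|Z|\ge m$, stop, keeping $Z$ and the leaf $v$ of one of these subtrees. Assume from now on that $|Z|<m$. Then $\#C(Z)\,\eta2^{-g}<m$, so $\#C(Z)\le R-1$.

Embed $T_{h_A}$ into $T_d$ by
$$\varphi(x_1\dots x_i)=1\,1x_1\,1x_2\dots1x_i .$$
Let $\hat x$ be the leaf of $T_d$ obtained by padding $\varphi(x)$ with zeros. The path to $\hat x$ meets the image of $\varphi$ exactly in the images of the prefixes of $x$. The path to $0^d$ does not meet it at all.

Run $A$ on the image of $\psi\circ\varphi$. These strings have length less than $H$, so they have not been requested yet. Each $\psi(\varphi(x))$ is a proper prefix of $\psi(\hat x)$, in whose subtree Bob's intervals cover $Z$. Hence all answers in this run avoid $Z$.

Let $Z'$ be the union of $Z$ and the answers received so far in this run. Interrupt the run as soon as $C(Z')\ne C(Z)$. There are two cases.

*The run is interrupted* by the answer to the request at $\psi(\varphi(x))$. This answer lies in one cell, so exactly that cell has joined $C(Z')$. Take as new leaf the leaf $v$ of the subtree rooted at $\psi(\hat x)$. Its path touches the old cells by induction, and the new cell through the last answer. Its weight has grown by at most $\theta_A$, and $\#C(Z')=\#C(Z)+1\le R$.

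*The run ends without interruption.* Then $C(Z')=C(Z)$ and $|Z'|\ge|Z|+u_A$. Take as new leaf the leaf $v$ of the subtree rooted at $\psi(0^d)$. Its path contains no request of this run.

In both cases (a)–(c) hold for $Z'$, and the sum in (d) has grown by at least 1. Every path passes through at most one of the $2^H$ subtrees and gains weight at most $\theta_A$ from the new run. So the load is $(t+1)\theta_A$, which proves the claim.

*Conclusion.* Take $t=N+R$. By (c) and (d), either $|Z|\ge m$ or $|Z|\ge Nu_A$, so $|Z|\ge m$ in any case. Now run $B$ in the subtree rooted at $v0$, and let $W$ be the union of its answers.

Each answer is a union of cells and avoids the intervals on the path to $v$. By (b), $W$ contains no cell of $C(Z)$, so $|W\cap Z|\le\eta|W|$. Therefore
$$|Z\cup W|\ge m+(1-\eta)u_B .$$
Paths through $v0$ have weight at most $R\theta_A+\theta_B$. All other paths have weight at most $(N+R)\theta_A$. ∎

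Composing a strategy with a finer copy of itself nearly doubles its yield at almost the same load.

**Theorem 6 (Doubling).** *Let $w(k)=2^{-k}$. For all integers $j,a\ge0$ there is a strategy $A_{j,a}$ with scales in $[a,a+7\cdot2^j]$ and*
$$\text{load }2^{1-a},\qquad\text{yield }2^{j-1-a},\qquad\text{height }2^{a+14\cdot2^j}.$$

**Proof.** Put $\eta_j=2^{-j-2}$ and $L_j=7\cdot2^j-3j-7$, so that $L_0=0$ and $L_{j+1}=2L_j+3j+4$. Define
$$\lambda_0=\mu_0=1,\qquad\lambda_{j+1}=(1+\eta_j)\lambda_j,\qquad\mu_{j+1}=(2-\eta_j)\mu_j .$$
Since $\sum_j\eta_j=\frac12$, we have $\lambda_j\le e^{1/2}<2$ and $\frac34 2^j\le\mu_j\le2^j$.

We construct $A_{j,a}$, by induction on $j$ for all $a$, with scales in $[a,a+L_j]$, load $\lambda_j2^{-a}$, yield $\mu_j2^{-a}$ and the stated height. The strategy $A_{0,a}$ makes one request of scale $a$ at the root.

For the step, let $a'=a+L_j+3j+4=a+7\cdot2^j-3$. Apply Theorem 5 with
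$$A=A_{j,a'},\quad B=A_{j,a},\quad g=a+L_j,\quad b=a'+L_j=a+L_{j+1},\quad m=\mu_j2^{-a},\quad\eta=\eta_j .$$
Then $N=2^{a'-a}$, so $N\theta_A=\theta_B=\lambda_j2^{-a}$. Also $R\le2^{L_j+2j+2}=\eta_jN$. The new load is therefore $\lambda_{j+1}2^{-a}$, and the new yield is $\mu_{j+1}2^{-a}$.

For the height, $h_A=Nh_B$ and $2^b\le h_A$ give $H\le15Nh_B$. Hence
$$(N+R)H+1+h_B\le32N^2h_B\le2^{a+28\cdot2^j}.\qquad∎$$

**Lemma 7 (Playing against $U$).** *A strategy with yield greater than 1 can be run effectively in the subtree rooted at any given string, in such a way that one of its requests $(x,k)$ satisfies $Ks(x)>k$. Here $x$ denotes the full string, including the root.*

**Proof.** On request $(x,k)$, wait until a pair $(p,x)$ with $\ell(p)\le k$ appears in $U$. Pad $p$ with zeros to length $k$ and use the corresponding interval as Bob's answer. These answers are legal because $U$ is a stopping mode. No play is complete, so one of the waits lasts forever. ∎

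## 5 Proximity of $s=2^{-Ks}$ to $S$

We state the combined result first. The three theorems behind it follow, each with remarks and proof.

**Corollary 8 (The gap in the coding theorem).** *For $n\ge4$,*
$$\max_{\ell(x)\le n}\,[Ks(x)-KS(x)]=\log\log n+O(1).$$
*For computable nondecreasing $f:\mathbb N\to\mathbb N_0$, the bound $Ks(x)\le^+KS(x)+f(\kappa(x))$ holds for all $x$ if and only if $\sum_k2^{-f(k)}<\infty$.*

**Some proof ideas.** On strings of length $n$, only $O(\log n)$ scales matter. Theorem 6 shows that each scale can cost a constant amount of extra space, even when the height is only exponential in the number of scales. This gives the factor $\log n$ between $S$ and $s$. For the upper bound, reserving space separately for each range of lengths would add a further unbounded term. We avoid it by letting all lengths share the same space.

### 5.1 Upper Bound in Terms of the Length

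**Theorem 9 (Upper bound).** $Ks(x)\le^+KS(x)+\log\log(\ell(x)+4)$ *for all $x$.*

**Remarks.** This does not follow from Theorem 2(3). The function $\log k$ violates the summability condition there, and Theorem 12 shows that $\log\kappa(x)$ is indeed not an upper bound. The proof has to use the position of $x$ in the tree.

**Frames, lanes and slots.** The *level* of a scale $k\ge2$ is $j=\lfloor\log k\rfloor$. For each level $j$, cut $[0,\infty)$ into *frames* of length $F_j:=2^{j-2^j}$. Cut each frame into $2^j$ equal *lanes*, one for each scale of that level. Cut the lane of scale $k$ into dyadic intervals of scale $k$, called *$k$-slots*.

If $j'\ge j+2$, then $2^{j'}-j'\ge2^{j+1}-1$. So every slot of level $j$ is a union of frames of level $j'$.

**Lemma 10 (First fit in lanes).** *Requests $(x,k)$ arrive one at a time. Assume that*

- *their levels lie in a set $J$ of integers of equal parity;*
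- *if $(x,k)$ and $(y,k')$ are requests with $x\preceq y$, then the level of $k$ is at most that of $k'$;*
- *on every path, the numbers $2^{j-k}$ sum to at most $W$, where $j$ is the level of $k$.*

*Give $(x,k)$ the leftmost $k$-slot that avoids all slots given earlier to strings comparable with $x$. Then all assigned slots lie in $[0,\,W+2\sum_{j\in J}F_j)$.*

**Proof.** Consider a request $(x,k)$ of level $j$, a $k$-slot $\sigma$, and an assigned slot $I$ that meets $\sigma$. The assumptions give two facts.

- (α) If $I$ belongs to an extension of $x$, then either $I=\sigma$, or $I$ has higher level and $I\subseteq\sigma$.
- (β) If $I$ belongs to a prefix of $x$, then either $I=\sigma$, or $I$ has lower level and contains the whole level-$j$ frame of $\sigma$.

Here $x$ counts as an extension and as a prefix of itself.

Fix any request $r_1$. Given a request $r_i=(x_i,k_i)$ with slot $I_i$, consider the earlier requests at extensions of $x_i$ whose slots meet a $k_i$-slot to the left of $I_i$. Let $r_{i+1}$ be one of them whose slot has the largest right endpoint. If there is none, stop.

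This gives a finite chain $r_1,\dots,r_q$ with $x_1\preceq\dots\preceq x_q$. Let $e_i$ be the right endpoint of $I_i$, and put $e_{q+1}=0$. By (α) the $e_i$ decrease, and at each step either the scale stays the same or the level increases.

Every $k_i$-slot $\sigma\subseteq[e_{i+1},e_i)$ other than $I_i$ was blocked when $r_i$ arrived. By (α) and the choice of $r_{i+1}$, it was not blocked by an extension of $x_i$. So every $k_i$-slot in this range, including $I_i$, meets a slot of a prefix of $x_i$, and (β) applies to it.

Let $\rho=\sum 2^{j(I)}\mathbf 1_I$, where $I$ ranges over the slots given to prefixes of $x_q$ and $j(I)$ is the level of $I$. Then $\int\rho\le W$.

Split the chain into maximal runs of equal scale. Different runs have different levels. Consider a run of scale $k$ and level $j$. Its ranges $[e_{i+1},e_i)$ join to form an interval $E$, and the joints are endpoints of $k$-slots.

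Let $\Phi\subseteq E$ be a frame of level $j$. By (β), one of two things happens.

- $\Phi$ lies inside a slot of lower level counted in $\rho$. Then $\rho\ge1$ on $\Phi$.
- All $k$-slots of $\Phi$ are counted in $\rho$. Then $\rho\ge2^j$ on a lane of length $2^{-j}F_j$.

In both cases $\int_\Phi\rho\ge F_j$. Such frames cover all of $E$ except length at most $2F_j$, so $|E|\le\int_E\rho+2F_j$. The intervals $E$ partition $[0,e_1)$, and summing over the runs finishes the proof. ∎

**Proof of Theorem 9.** Put $i(x)=\lceil\log\log(\ell(x)+4)\rceil\ge1$. If $\kappa(x)>2^{i(x)+1}$, then $Ks(x)\le^+KS(x)$ by Theorem 2(2). It remains to treat the other strings.

Enumerate the pairs $(x,\kappa)$ with $1\le\kappa\le2^{i(x)+1}$ and $S(x)>2^{-\kappa}$. For each of them, make the request $(x,k)$ with $k=\kappa+i(x)$. Let $j$ be its level, and put $t=i(x)-j$. Since $k<2^{i(x)+2}$, we have $t\ge-1$.

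Serve the request by Lemma 10 in a separate copy of $[0,\infty)$, indexed by $t$ and the parity of $j$. Within one copy, $j=i(x)-t$ is nondecreasing in $\ell(x)$, as the lemma requires. On every path,
$$\sum2^{j-k}=2^{-t}\sum2^{-\kappa}\le2^{-t}\sum_x2S(x)\le2^{1-t}.$$

Every level used in this copy satisfies $2^{j+1}>k>i(x)>t$. Since $j\ge1$, we have $F_j\le2^{-2^{j-1}}$. The exponents $2^{j-1}$ are distinct integers exceeding $t/4$, so $\sum_jF_j\le2\cdot2^{-t/4}$. Hence the copy uses only an initial segment of length
$$2^{1-t}+4\cdot2^{-t/4}\le2^{3-\lfloor t/4\rfloor}.$$

The bounds on the right sum to 160 over all $t\ge-1$ and both parities. Place segments of these lengths side by side, in order of increasing $t$. Their lengths are nonincreasing powers of two, so all slots remain dyadic intervals. After scaling by $2^{-8}$, they form a stopping mode in which $x$ has a program of length $\kappa(x)+i(x)+8$. ∎

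### 5.2 Lower Bound in Terms of the Length

**Theorem 11 (Lower bound).** *There is a constant $c$ such that for every $n\ge4$ some $x$ with $\ell(x)\le n$ satisfies*
$$Ks(x)\ge KS(x)+\log\log n-c .$$

**Remarks.** The bound holds for every $n$ and for every choice of universal mode. We do not pay for specifying which game is being played, because games in disjoint subtrees do not compete for probability.

**Proof.** For every $j\ge2$, run $A_{j,j-2}$ against $U$ in the subtree rooted at $0^j1$. This strategy has yield 2 and load $2^{3-j}$.

When it requests $(x,k)$, set $\nu(x)=2^{j-3-k}$. All other values of $\nu$ are zero. A path meets at most one of the subtrees, so $\nu$ is an enumerable time semimeasure.

By Lemma 7, game $j$ contains a request with $Ks(x)>k$. By Theorem 2(1), the same string has $KS(x)\le^+k-j$, with a constant independent of $j$. Its length is at most
$$j+1+2^{j-2+14\cdot2^j}\le2^{15\cdot2^j}.$$
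For $n\ge2^{60}$, take the largest $j$ with $2^{15\cdot2^j}\le n$. Then $j>\log\log n-5$. Smaller $n$ are absorbed in $c$. ∎

### 5.3 The Gap in Terms of the Complexity

**Theorem 12 (Summability is necessary).** *Let $f:\mathbb N\to\mathbb N_0$ be computable and nondecreasing, with $\sum_k2^{-f(k)}=\infty$. Then*
$$\sup_x\,[Ks(x)-KS(x)-f(\kappa(x))]=\infty .$$

**Remarks.** For example, the gap exceeds $\log\kappa+\log\log\kappa$ by arbitrarily large amounts. By Theorem 2(3), it is at most $\log\kappa+(1+\varepsilon)\log\log\kappa+O(1)$ for each fixed $\varepsilon>0$.

**Proof.** Fix $c\in\mathbb N$ and use the weights $w(k)=2^{f(k)+c-k}$. We construct, effectively in $c$, a strategy with load 1 and yield greater than 1.

Put $f_j=f(2^{j+5})+c$. Since $f$ is nondecreasing, Cauchy condensation gives $\sum_j2^{j-f_j}=\infty$. Call $j$ *good* if $f_j\le2j$. The other indices contribute at most $\sum_j2^{-j}$, so the sum over good $j$ still diverges.

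Start with the strategy that makes no requests, and process the good $j$ in increasing order. At step $j$, let $B$ be the strategy built so far and let $A=A_{j,a}$ with $a=16\cdot2^j$. The scales of $A$ lie in $[16\cdot2^j,23\cdot2^j]$, and those of $B$ are at most $g:=12\cdot2^j$. For the present weights, $A$ has
$$\theta_A=2^{f_j+1-a},\qquad u_A=2^{j-1-a}.$$

Apply Theorem 5 with $b=23\cdot2^j$, $m=m_j:=2^{j-3-f_j}$ and $\eta=\eta_j:=2^{-j-2}$. Because $j$ is good, the numbers
$$N=2^{a-2-f_j},\qquad R=2^{g+2j-1-f_j}$$
are integers. They satisfy
$$N\theta_A=\tfrac12,\qquad R\theta_A=2^{2j-4\cdot2^j}\le\eta_j .$$

By induction, the load never exceeds $\frac12+\sum_j\eta_j=1$. Since $\prod_j(1-\eta_j)\ge\frac12$, the yield is at least half the sum of the $m_j$ used so far. After finitely many steps it exceeds 1.

Run this strategy against $U$ in the subtree rooted at $0^c1$, for all $c$ simultaneously. Set $\nu(x)=w(k)$ whenever $(x,k)$ is requested. As before, $\nu$ is an enumerable time semimeasure. For each $c$, Lemma 7 and Theorem 2(1) give $x$ and $k$ with
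$$Ks(x)>k,\qquad KS(x)\le k-f(k)-c+O(1),$$
where the constant does not depend on $c$. For large $c$ this implies $\kappa(x)\le k$, and hence $f(\kappa(x))\le f(k)$. Thus $Ks(x)-KS(x)-f(\kappa(x))\ge c-O(1)$. ∎

Theorems 9, 11, 12 and 2(3) together prove Corollary 8.

## 6 Further Results

**Individual sequences.** The strings in Theorem 11 are pairwise incomparable, but the gap also occurs along a single sequence.

**Theorem 13 (The gap along a sequence).** *If $\omega$ is computable, then $Ks(\omega_{1:n})-KS(\omega_{1:n})$ is bounded. On the other hand, there is a sequence $\omega$ with*
$$\limsup_{n\to\infty}\frac{Ks(\omega_{1:n})-KS(\omega_{1:n})}{\log\log n}=1 .$$

**Proof.** For computable $\omega$, the function $n\mapsto S(\omega_{1:n})$ is enumerable and has sum at most 1. Levin's coding theorem gives $K(n)\le^+KS(\omega_{1:n})$, and Theorem 2(2) gives $Ks(\omega_{1:n})\le^+K(n)$.

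For the second statement, put $j_q=q^2$ for $q\ge2$, and let $d_2=0$ and $d_{q+1}=d_q+2^{15\cdot2^{j_q}}$. Run $A_{j_q,j_q-2}$ against $U$ in every subtree rooted at depth $d_q$. Its requests have length less than $d_{q+1}$. Give a request $(x,k)$ the value $\nu(x)=2^{j_q-3-k-q}$.

A path meets at most one game for each $q$, so $\nu$ is an enumerable time semimeasure. Every game with index $q$ contains a string with $Ks(x)-KS(x)\ge j_q-q-O(1)$. Let $\omega$ pass through one such string for each $q$ in turn. Since $\log\log d_{q+1}\le j_q+4$, the upper limit is at least 1. Theorem 9 shows that it is at most 1. ∎

**Self-delimiting machines.** One may instead use machines with one-way program and data tapes, which halt having read exactly $p$ and $x$. Let $Ks'$ be the resulting complexity. The halting pairs form a stopping mode, so $Ks\le^+Ks'$, and Theorems 11 and 12 hold for $Ks'$.

Theorem 2(3) holds for $Ks'$ too. Its programs can be read completely before any data, and each of them enumerates a prefix-free set of strings. Such an enumeration can be converted effectively into a machine that stops exactly at the members of the set [APS18, Sec. 2.1]. Hence the summability criterion is the same for $Ks'$. Its largest gap on strings of length at most $n$ lies between $\log\log n-O(1)$ and $\log\log n+O(\log\log\log n)$.

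**Other alphabets.** The upper bounds never use the size of the data alphabet, and the lower bounds need only two letters. So Corollary 8 holds for every finite alphabet with at least two letters, and for the alphabet $\mathbb N$.

## 7 Outlook and Open Problems

**The last term for self-delimiting machines.** In Theorem 9 the length of a program can depend on data that have not been read yet. We do not know whether $Ks'$ satisfies the same bound.

**Random sequences.** The gap is bounded on computable sequences and reaches its largest possible order on some others. It would be useful to know how it behaves on almost all sequences drawn from a computable measure.

**Non-monotone bounds.** Theorem 12 uses the monotonicity of $f$ to treat a whole block of scales at once. We have not determined whether the criterion holds for all computable $f$.
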